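\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Brown measure support by the It\^o isometry]{Support of the Brown
measure of free multiplicative Brownian motions by way of the It\^o isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brown measure, free Brownian motion, free stochastic calculus,
resolvent}

\begin{abstract}
Let $b_{s,\tau}$ be the free multiplicative Brownian motion with variance $s$
and complex covariance $\tau$, and let $x$ be a non-negative element free from
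it. Eaknipitsari and Hall showed that the Brown measure of $xb_{s,\tau}$ is
carried by an explicit set $D_{s,\tau}$ together with the origin. Their
argument analyzes two Hamilton--Jacobi equations in succession.

We give a short proof that uses no PDE and handles all $\tau$ at once. A
sequence of linear free stochastic differential equations produces approximate
inverses of $\lambda-xb_{s,\tau}$, and the It\^o isometry bounds them in $L^2$.
The function that defines the domain appears as the blow-up time of the scalar
equation $v'=(A+v)(B+v)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its history}

Biane \cite{bianejfa} introduced the free multiplicative Brownian motion $b_t$,
and Kemp \cite{kemp} proved that it is the large-$N$ limit of Brownian motion
on $GL(N;\mathbb C)$. It belongs to a family $b_{s,\tau}$, indexed by $s>0$ and
$\tau\in\mathbb C$ with $|\tau-s|\le s$, which contains $b_s$ (at $\tau=s$) and
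the free unitary Brownian motion (at $\tau=0$).

For real $\tau$, Hall and Kemp \cite{hk} located the support of the Brown
measure by means of the free Segal--Bargmann transform. Driver, Hall and Kemp
\cite{dhk} then found the Brown measure of $b_t$ by solving a Hamilton--Jacobi
PDE. Their method was carried over to unitary initial conditions by Ho and
Zhong \cite{hz}, and to general $\tau$ by Hall and Ho \cite{hho}. Demni and
Hamdi \cite{dem} applied it with $\tau=0$ and a projection as the initial
condition.

Eaknipitsari and Hall \cite{eh} treated $xb_{s,\tau}$ for every non-negative
$x$ and every $\tau$. They solve one PDE to settle the case $\tau=s$, and a
second to move $\tau$ away from $s$. Each stage requires inverting a
characteristic flow near the value zero of a regularization parameter. The
purpose of this paper is to prove their theorem by a more direct route.

\subsection{Statement of the result}

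Throughout, $x\ne0$ is a non-negative element with law $\mu$, freely
independent of $b_{s,\tau}$. Let $U=\mathbb C\setminus(\supp(\mu)\cup\{0\})$.
For $z\in U$, consider the positive numbers
\[
A=A(z)=\int\frac{|z|^2}{|z-\xi|^2}\,d\mu(\xi),\qquad
B=B(z)=\int\frac{\xi^2}{|z-\xi|^2}\,d\mu(\xi),
\]
and put
\begin{equation}\label{T.eq}
T(z)=\int_0^\infty\frac{du}{(A+u)(B+u)}=\frac{\log A-\log B}{A-B},
\end{equation}
where the last expression means $1/A$ if $A=B$. We also set
\[
m(z)=\mu(\{0\})+\int_{(0,\infty)}\frac{z}{z-\xi}\,d\mu(\xi),
\]
which is equal to $\tr[z(z-x)^{-1}]$ for $z\in U$, and
\begin{equation}\label{f.eq}
f_{s-\tau}(z)=z\exp\left[(s-\tau)\left(\tfrac12-m(z)\right)\right].
\end{equation}
Since $1-2m(z)=\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)$ on $U$, this is the map used
in \cite{eh}.

\begin{definition}
Let $\Sigma_s=\{z\in U:T(z)<s\}$, and let $D_{s,\tau}$ be the complement of
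$f_{s-\tau}(\overline\Sigma_s^{\,c})$.
\end{definition}

Lemma \ref{support.lem} will show that $m$ and $f_{s-\tau}$ are holomorphic on
all of $\overline\Sigma_s^{\,c}$. In \cite{eh}, the function $T$ is extended to
the nonzero points of $\supp(\mu)$ as a limit from non-real points. Any point
that this adds to $\Sigma_s$ is a limit of points of our $\Sigma_s$, so the
sets $\overline\Sigma_s$ and $D_{s,\tau}$ are the same as there.

We write $\mu_{s,\tau}$ for the Brown measure of $xb_{s,\tau}$, and
\[
S(\lambda,\varepsilon)=\tr\log\left[(\lambda-xb_{s,\tau})^*
(\lambda-xb_{s,\tau})+\varepsilon^2\right],\qquad
L(\lambda)=\lim_{\varepsilon\to0^+}S(\lambda,\varepsilon).
\]
The following statement combines the main theorems of Sections 3 and 4 of
\cite{eh}.

\begin{theorem}[Eaknipitsari--Hall]\label{main.thm}
Suppose $s>0$ and $|\tau-s|\le s$.
\begin{enumerate}
\item The function $f_{s-\tau}$ maps $\overline\Sigma_s^{\,c}$ bijectively onto
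$D_{s,\tau}^{\,c}$ and tends to infinity at infinity. The set $D_{s,\tau}$ is
compact.
\item If $\lambda\notin D_{s,\tau}\cup\{0\}$ and $z=f_{s-\tau}^{-1}(\lambda)$,
then
\[
\frac{\partial L}{\partial\lambda}(\lambda)
=\lim_{\varepsilon\to0^+}\frac{\partial S}{\partial\lambda}(\lambda,\varepsilon)
=\frac z\lambda\int\frac{d\mu(\xi)}{z-\xi}.
\]
\item The measure $\mu_{s,\tau}$ vanishes outside $D_{s,\tau}\cup\{0\}$.
\item If $0\notin D_{s,\tau}$, then $\mu_{s,\tau}(\{0\})=\mu(\{0\})$.
\item If $\tau=s$, then $L(\lambda)=\int\log(|\lambda-\xi|^2)\,d\mu(\xi)$ for
every $\lambda\notin\overline\Sigma_s$.
\end{enumerate}
\end{theorem}

When $0\notin D_{s,\tau}$ and $\mu(\{0\})=0$, Points 3 and 4 show that $L$ is
harmonic near the origin, so the formula for $\partial L/\partial\lambda$
extends there by continuity.

\subsection{The method}

We begin with a formal calculation, which serves only as motivation. Let $b(r)$,
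$0\le r\le1$, be the process ending at $b_{s,\tau}$, let $w$ be the additive
Brownian motion that drives it, and let $\lambda(r)=f_{r(s-\tau)}(z)$. If the
resolvent $M=\lambda(r)(\lambda(r)-xb(r))^{-1}$ were known to exist, It\^o's
formula would give
\begin{equation}\label{riccati.eq}
dM=i(M-1)\,dw\,M,\qquad M(0)=z(z-x)^{-1}.
\end{equation}
As there is no drift, the trace of $M$ would stay equal to $m(z)$, which is
Point 2 of the theorem. By the It\^o isometry, $v=\|M-M(0)\|_2^2$ would satisfy
$v'=s(A+v)(B+v)$. This remains finite on $[0,1]$ exactly when $T(z)>s$.

To obtain a proof, we replace the factor $M-1$ in \eqref{riccati.eq} by a
previously constructed approximation. Each equation is then linear, so it has a
solution in bounded operators, and its error as an inverse obeys an exact
recursion. This is done in Section \ref{resolvent.sec}, and the outcome is a
single estimate, Proposition \ref{key.prop}. Section \ref{domain.sec} checks
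that the estimate applies at every nonzero point outside $\overline\Sigma_s$.
The theorem is deduced in Sections \ref{general.sec} and \ref{equal.sec}. From
free probability we use only the basic rules of stochastic integration and the
existence of the Brown measure.

Several ideas come from earlier work. The use of $L^2$ inverses to control the
support of a Brown measure is due to Hall and Kemp \cite[Theorem 1.2]{hk} and
was sharpened by Zhong \cite[Theorem 4.6]{pz}. Lemma \ref{reg.lem} is a
quantitative variant for approximate inverses. That a resolvent becomes a
martingale along a suitable curve underlies Biane's subordination theory
\cite{bianeinc} and the method of characteristics for random matrices
\cite{vsw,al}. The deduction of injectivity from Point 2 follows \cite{eh},
where it is credited to \cite{pz}. What we add is the iteration
\eqref{iter.eq}, its error identity \eqref{error.eq}, and the resulting
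derivation of $T$ from the It\^o isometry.

We also mention that Hall and Ho \cite{hhspec} have used the PDE method to
obtain results on the spectrum of such elements. Our estimates are in $L^2$ and
we make no assertion about the spectrum.

\section{Preliminaries}

We work in a von Neumann algebra $\mathcal A$ with a faithful, normal, tracial
state $\tr$. The operator norm is $\|a\|$, and $\|a\|_2=\tr[a^*a]^{1/2}$. By
faithfulness, the spectrum of $x$ is $\supp(\mu)$.

\subsection{Free stochastic calculus}

Let $X$ and $Y$ be freely independent semicircular Brownian motions, and let
$w=e^{i\theta}(\alpha X+i\beta Y)$, where the real numbers
$\alpha,\beta,\theta$ satisfy
\[
\alpha^2+\beta^2=s,\qquad e^{2i\theta}(\alpha^2-\beta^2)=s-\tau.
\]
Following \cite{hho}, we define $b_{s,\tau}=b(1)$, where
\begin{equation}\label{sde.eq}
db=b\left(i\,dw-\tfrac12(s-\tau)\,dr\right),\qquad b(0)=1.
\end{equation}
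The function $S$ depends only on the $*$-distribution of $xb_{s,\tau}$, so we
may assume that $x$ is free from $X$ and $Y$. Let $\mathcal A_r$ be the von
Neumann algebra generated by $x$ and by $X$ and $Y$ up to time $r$. By a
\emph{process} we mean a norm-continuous map $a:[0,1]\to\mathcal A$ with
$a(r)\in\mathcal A_r$.

The following rules are due to Biane and Speicher \cite[Sections 3 and 4]{bs}.
See \cite[Section 3]{vaki} for the case of several driving Brownian motions. If
$a$ and $c$ are processes, then $I(r)=\int_0^ra\,dw\,c$ is a process, and
\begin{align}
\tr[hI(r)]&=0\quad\text{for all }h\in\mathcal A_0,\label{orth.eq}\\
\|I(r)\|_2^2&=s\int_0^r\|a(u)\|_2^2\,\|c(u)\|_2^2\,du,\label{isom.eq}\\
\|I(r)\|^2&\le16s\int_0^r\|a(u)\|^2\,\|c(u)\|^2\,du.\label{bg.eq}
\end{align}
If $P$ and $Q$ are processes whose differentials are finite sums of terms
$a\,dw\,c$ and $a\,dr$, then $d(PQ)=dP\,Q+P\,dQ+dP\,dQ$. In the last term,
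products involving $dr$ vanish and
\begin{equation}\label{ito.eq}
dw\,a\,dw=(s-\tau)\tr[a]\,dr.
\end{equation}

For any process $a$ and any $h\in\mathcal A_0$, there is a process $M$ solving
the linear equation $dM=a\,dw\,M$ with $M(0)=h$. It is the sum of the usual
series of iterated integrals. The series converges uniformly because, by
\eqref{bg.eq}, its $k$th term has squared norm at most
$\|h\|^2(16s\max_r\|a(r)\|^2)^k/k!$.

\subsection{The Brown measure}

Brown's theorem \cite{brown} (see also \cite[Chapter 11]{mingo}) provides a
unique compactly supported probability measure $\mu_{s,\tau}$ such that
\begin{equation}\label{potential.eq}
L(\lambda)=\int\log(|\lambda-\zeta|^2)\,d\mu_{s,\tau}(\zeta),
\qquad\lambda\in\mathbb C.
\end{equation}
Thus $L$ is locally integrable, and $\mu_{s,\tau}=\frac1{4\pi}\Delta L$ as
distributions. Since $S(\cdot,\varepsilon)$ decreases to $L$, dominated
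convergence shows that it also converges to $L$ in $L^1_{\mathrm{loc}}$.

For $y\in\mathcal A$, write
$Q_\varepsilon(y)=(y^*y+\varepsilon^2)^{-1}y^*$. The rule for differentiating
the trace of a logarithm gives, along any $C^1$ path $y_t$,
\begin{equation}\label{deriv.eq}
\frac d{dt}\tr\log(y_t^*y_t+\varepsilon^2)
=2\Re\tr[Q_\varepsilon(y_t)\dot y_t].
\end{equation}
In particular,
$\partial S/\partial\lambda=\tr[Q_\varepsilon(\lambda-xb_{s,\tau})]$.

\section{The approximate resolvent}\label{resolvent.sec}

In this section we fix $z\in U$ with $T(z)>s$, and we write $m=m(z)$ and
$\lambda=f_{s-\tau}(z)$. Note that $\lambda\neq0$.

\subsection{The iteration and its lifetime}

For $0\le t<T(z)$, define $v(t)=v(t;z)\ge0$ by
\[
\int_0^{v(t)}\frac{du}{(A+u)(B+u)}=t.
\]
This is possible by \eqref{T.eq}. The function $v$ is increasing in $t$, is
continuous in $(t,z)$ by the implicit function theorem, and satisfies
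$v'=(A+v)(B+v)$ with $v(0)=0$.

Let $M_0$ be the constant process $z(z-x)^{-1}$. Given $M_n$, let $M_{n+1}$
solve the linear equation
\begin{equation}\label{iter.eq}
dM_{n+1}=i(M_n-1)\,dw\,M_{n+1},\qquad M_{n+1}(0)=M_0.
\end{equation}

\begin{lemma}\label{bound.lem}
For all $n\ge0$ and $0\le r\le1$, we have
\[
\tr[M_n(r)]=m\qquad\text{and}\qquad\|M_n(r)\|_2^2\le A+v(s).
\]
\end{lemma}

\begin{proof}
By \eqref{orth.eq}, the difference $M_n(r)-M_0$ is orthogonal to
$\mathcal A_0$. This gives the value of the trace. Let
$v_n(r)=\|M_n(r)-M_0\|_2^2$. Since $\|M_0\|_2^2=A$ and
$\|M_0-1\|_2^2=\|x(z-x)^{-1}\|_2^2=B$, orthogonality also gives
\[
\|M_n\|_2^2=A+v_n,\qquad\|M_n-1\|_2^2=B+v_n.
\]
The isometry \eqref{isom.eq} now reads $v_{n+1}'=s(B+v_n)(A+v_{n+1})$.

It suffices to show that $v_n(r)\le v(sr)$. This holds for $n=0$, as $v_0=0$.
If it holds for $n$, then
\[
\log\frac{A+v_{n+1}(r)}A=s\int_0^r(B+v_n(u))\,du
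\le s\int_0^r(B+v(su))\,du=\log\frac{A+v(sr)}A,
\]
so it holds for $n+1$.
\end{proof}

\subsection{The error calculation}

We next show that $M_n(1)/\lambda$ is nearly an inverse of
$\lambda-xb_{s,\tau}$.

\begin{lemma}\label{error.lem}
The elements $R_n=M_n(1)/\lambda$ satisfy
$\|(\lambda-xb_{s,\tau})R_n-1\|_2\to0$.
\end{lemma}

\begin{proof}
Put
\[
g(r)=z^{-1}e^{-r(s-\tau)(\frac12-m)}\,xb(r),\qquad E_n=(1-g)M_n-1.
\]
Then $g(0)=x/z$ and $g(1)=xb_{s,\tau}/\lambda$. Hence $E_n(0)=0$, while
$E_n(1)$ is the element to be estimated. From \eqref{sde.eq},
\[
dg=ig\,dw+(s-\tau)(m-1)g\,dr.
\]
Since $\tr[M_n-1]=m-1$, the rule \eqref{ito.eq} gives
\[
dg\,dM_{n+1}=-g\,dw\,(M_n-1)\,dw\,M_{n+1}=-(s-\tau)(m-1)gM_{n+1}\,dr.
\]
The two $dr$ terms in the product rule therefore cancel:
\begin{align}
dE_{n+1}&=(1-g)\,dM_{n+1}-dg\,M_{n+1}-dg\,dM_{n+1}\notag\\
&=i\left[(1-g)(M_n-1)-g\right]dw\,M_{n+1}\notag\\
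&=iE_n\,dw\,M_{n+1}.\label{error.eq}
\end{align}
Let $K=s(A+v(s))$. By \eqref{isom.eq} and Lemma \ref{bound.lem},
\[
\|E_{n+1}(r)\|_2^2\le K\int_0^r\|E_n(u)\|_2^2\,du.
\]
Iterating, we get $\|E_n(1)\|_2^2\le\max_r\|E_0(r)\|_2^2\,K^n/n!$, which tends
to zero.
\end{proof}

\subsection{Removing the regularization}

The next lemma holds in any tracial von Neumann algebra.

\begin{lemma}\label{reg.lem}
Suppose $y,R_n\in\mathcal A$ satisfy $\|R_n\|_2\le C$ and
$\|yR_n-1\|_2\to0$. Then for all $h\in\mathcal A$ and $\varepsilon>0$,
\[
\limsup_{n\to\infty}\left|\tr[Q_\varepsilon(y)h]-\tr[R_nh]\right|
\le\tfrac12C^2\|h\|\,\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $P=\varepsilon^2(y^*y+\varepsilon^2)^{-1}$ and
$P'=\varepsilon^2(yy^*+\varepsilon^2)^{-1}$. Because the state is tracial,
$y^*y$ and $yy^*$ have the same law, so $\|P\|_2=\|P'\|_2$. Moreover,
\[
\|P'y\|^2=\|P'yy^*P'\|
\le\sup_{t\ge0}\frac{\varepsilon^4t}{(t+\varepsilon^2)^2}
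=\frac{\varepsilon^2}4.
\]
Hence $\|P\|_2=\lim_n\|P'yR_n\|_2\le C\varepsilon/2$. Now
$Q_\varepsilon(y)y=1-P$, and so
\[
Q_\varepsilon(y)-R_n=Q_\varepsilon(y)(1-yR_n)-PR_n.
\]
Multiply by $h$ and take the trace. The first term on the right tends to zero,
and the second is at most $\|P\|_2\|R_n\|_2\|h\|$ in absolute value.
\end{proof}

Applying Lemma \ref{reg.lem} with $y=\lambda-xb_{s,\tau}$, $h=1$, and the
elements $R_n$ of Lemma \ref{error.lem}, we obtain the main estimate. The trace
and the $L^2$ bound of $R_n$ are supplied by Lemma \ref{bound.lem}.

\begin{prop}\label{key.prop}
If $z\in U$, $T(z)>s$, and $\lambda=f_{s-\tau}(z)$, then for all
$\varepsilon>0$,
\[
\left|\frac{\partial S}{\partial\lambda}(\lambda,\varepsilon)
-\frac{m(z)}\lambda\right|\le\frac{A(z)+v(s;z)}{2|\lambda|^2}\,\varepsilon.
\]
\end{prop}

\section{Two properties of the domain}\label{domain.sec}

We now verify the hypotheses of Proposition \ref{key.prop} at each nonzero
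point outside $\overline\Sigma_s$. By \eqref{T.eq}, the reciprocal of $T$ is
the logarithmic mean of $A$ and $B$:
\begin{equation}\label{mean.eq}
\frac1T=\int_0^1A^tB^{1-t}\,dt\ge\min(A,B).
\end{equation}
As $z\to\infty$, we have $A\to1$ and $B\to0$, so that $1/T\to0$. In particular,
$\overline\Sigma_s$ is compact.

\begin{lemma}\label{support.lem}
Every nonzero point of $\supp(\mu)$ belongs to $\overline\Sigma_s$.
Consequently, $m$ and $f_{s-\tau}$ are holomorphic on
$\overline\Sigma_s^{\,c}$.
\end{lemma}

\begin{proof}
Suppose $\xi_0>0$ is outside $\overline\Sigma_s$. Choose
$0<\delta\le\xi_0/2$ so that, with $I=[\xi_0-\delta,\xi_0+\delta]$, the square
$I+i[0,2\delta]$ does not meet $\Sigma_s$. Given an interval $J\subset I$ of
length $\eta>0$, let $z$ be the point at height $\eta$ above its midpoint. For
$\xi\in J$, we have $|z-\xi|^2\le2\eta^2$, and both $|z|$ and $\xi$ are at
least $\xi_0/2$. Thus, by \eqref{mean.eq},
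\[
\frac1s\ge\frac1{T(z)}\ge\frac{\xi_0^2}{8\eta^2}\,\mu(J).
\]
Cutting $I$ into $k$ equal pieces gives $\mu(I)=O(1/k)$. Hence $\mu(I)=0$ and
$\xi_0\notin\supp(\mu)$.
\end{proof}

\begin{lemma}\label{strict.lem}
If $z_0\notin\overline\Sigma_s\cup\{0\}$, then $z_0\in U$ and $T(z_0)>s$.
\end{lemma}

\begin{proof}
Lemma \ref{support.lem} shows that $z_0\in U$, and $1/T\le1/s$ near $z_0$ by
the definition of $\Sigma_s$. It is therefore enough to prove that $1/T$ has no
local maximum in $U$.

Each of $A$ and $B$ has the form $\|F\|^2$, for a nowhere vanishing holomorphic
function $F:U\to L^2(\mu)$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\Delta\log\|F\|^2
=\frac{\|F\|^2\|F'\|^2-|\langle F',F\rangle|^2}{\|F\|^4}\ge0.
\]
So $A^tB^{1-t}$ is the exponential of a subharmonic function, and
\eqref{mean.eq} shows that $1/T$ is subharmonic. Near a local maximum, it would
be constant. As $1/T$ is real analytic and $U$ is connected, it would then be
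constant on $U$. This is impossible, since $1/T$ is positive and tends to zero
at infinity.
\end{proof}

\section{The Brown measure for general $\tau$}\label{general.sec}

\begin{proof}[Proof of Theorem \ref{main.thm}, Points 1--4]
Write $f=f_{s-\tau}$. By \eqref{f.eq}, we have $f(z)=0$ only for $z=0$. By
Lemma \ref{strict.lem}, Proposition \ref{key.prop} applies at every nonzero
point of $\overline\Sigma_s^{\,c}$.

Suppose two such points $z$ and $z'$ have the same image $\lambda$. Then
$m(z)/\lambda$ and $m(z')/\lambda$ both equal the limit of
$\partial S/\partial\lambda$ at $\lambda$. Thus $m(z)=m(z')$, and \eqref{f.eq}
gives $z=z'$. It follows that $f$ is a biholomorphism from
$\overline\Sigma_s^{\,c}$ onto the open set $D_{s,\tau}^{\,c}$. As
$z\to\infty$, we have $m(z)\to1$ and $f(z)/z\to e^{-(s-\tau)/2}$. So $f$
extends holomorphically to the point $\infty$ of the Riemann sphere and fixes
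it. By the open mapping theorem, $D_{s,\tau}$ is bounded. This proves Point 1.

The function $G(\lambda)=m(f^{-1}(\lambda))/\lambda$ is holomorphic on
$V=D_{s,\tau}^{\,c}\setminus\{0\}$. The coefficient of $\varepsilon$ in
Proposition \ref{key.prop} is continuous in $z$, so
$\partial S/\partial\lambda\to G$ locally uniformly on $V$. Since $S\to L$ in
$L^1_{\mathrm{loc}}$, we get $\partial L/\partial\lambda=G$ as distributions on
$V$. Therefore
\[
\mu_{s,\tau}=\frac1\pi\frac{\partial G}{\partial\bar\lambda}=0
\quad\text{on }V,
\]
which is Point 3. By \eqref{potential.eq}, the function $L$ is then smooth on
$V$. Hence $\partial L/\partial\lambda=G$ holds pointwise, which is Point 2.

Finally, suppose $0\notin D_{s,\tau}$. Then $0\notin\overline\Sigma_s$ and
$f^{-1}(0)=0$. Differentiating \eqref{potential.eq} at a small nonzero
$\lambda$ gives
\[
\int\frac\lambda{\lambda-\zeta}\,d\mu_{s,\tau}(\zeta)=m(f^{-1}(\lambda)).
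\]
By Point 3, a punctured neighborhood of $0$ carries no mass, so the left side
tends to $\mu_{s,\tau}(\{0\})$ as $\lambda\to0$. The right side tends to
$m(0)=\mu(\{0\})$. This proves Point 4.
\end{proof}

\begin{remark}
Section \ref{resolvent.sec} makes no use of the positivity or normality of $x$.
Let $x\neq0$ be any element free from $b_{s,\tau}$. For nonzero $z$ outside the
spectrum of $x$, put $M_0=z(z-x)^{-1}$ and
\[
m=\tr[M_0],\qquad A=\|M_0\|_2^2,\qquad B=\|M_0-1\|_2^2.
\]
Define $T$ and $f_{s-\tau}$ by \eqref{T.eq} and \eqref{f.eq}. The same proof
shows that $f_{s-\tau}$ is injective on the open set $\{T>s\}$, and that the
Brown measure of $xb_{s,\tau}$ vanishes on the image of this set.
\end{remark}

\section{The log potential when $\tau=s$}\label{equal.sec}

When $\tau=s$, the map $f_{s-\tau}$ is the identity, and Point 2 gives Point 5
up to a constant on each component of $\overline\Sigma_s^{\,c}$. Some
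components may be bounded, so the constants cannot be read off at infinity. We
instead scale the noise down to zero and apply Lemma \ref{reg.lem} once more.

\begin{proof}[Proof of Theorem \ref{main.thm}, Point 5]
Fix $z\notin\overline\Sigma_s\cup\{0\}$. Let $I_0=1$ and
$I_{k+1}(r)=i\int_0^rI_k\,dw$. By \eqref{bg.eq}, we have
$\|I_k(r)\|^2\le(16sr)^k/k!$. Thus
\[
y_t=z-x\sum_{k\ge0}t^kI_k(1),\qquad0\le t\le1,
\]
is a smooth path from $z-x$ to $z-xb_{s,s}$.

For $t>0$, the series $\sum_kt^kI_k$ solves \eqref{sde.eq} with $w$ replaced by
$tw$, whose parameters are $(t^2s,t^2s)$. Since $T(z)>s\ge t^2s$, we may apply
Section \ref{resolvent.sec} to $tw$. We obtain processes $M_n$ and elements
$R_n=M_n(1)/z$ with
\[
\|y_tR_n-1\|_2\to0,\qquad
\|R_n\|_2^2\le\frac{A+v(t^2s)}{|z|^2}\le\frac{A+v(s)}{|z|^2}=:C^2.
\]

Because $\tau=s$, the correction term \eqref{ito.eq} vanishes. For $k\ge1$, the
product $M_nxI_k$ is therefore a sum of stochastic integrals with initial value
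zero, and its trace is zero by \eqref{orth.eq}. Summing over $k$, we find that
$\tr[R_n\dot y_t]=0$. Now \eqref{deriv.eq} and Lemma \ref{reg.lem}, with
$h=\dot y_t$, give
\[
\left|\frac d{dt}\tr\log(y_t^*y_t+\varepsilon^2)\right|
\le C^2\|\dot y_t\|\,\varepsilon.
\]
Integrating over $0<t\le1$ and letting $\varepsilon\to0$, we conclude that
\[
L(z)=\int\log(|z-\xi|^2)\,d\mu(\xi).
\]

It remains to consider the origin, in the case $0\notin\overline\Sigma_s$. By
Points 3 and 4 and Lemma \ref{support.lem}, both $\mu_{s,s}$ and $\mu$ agree
with $\mu(\{0\})\delta_0$ near $0$. If $\mu(\{0\})>0$, both potentials equal
$-\infty$ at $0$. Otherwise both are continuous at $0$, and they agree there
because they agree nearby.
\end{proof}

\end{document}
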